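\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the steady Navier--Stokes flow around a rotating obstacle with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the steady viscous flow around a body that rotates with angular velocity $\omega$. For small data it inherits two properties from the linearized problem: the torque is of order $\omega$, and the velocity decays like $|x|^{-1}$. It is shown that both are lost for large data. Firstly, for every body of revolution with a boundary of spherical type, each axisymmetric flow produced by Leray's method requires a torque of order at least $\omega^{8/7}$. Secondly, for every body and every $\omega$, a smooth force in the critical class of the small-data theory is constructed that admits a solution with finite Dirichlet integral which satisfies the energy equality but does not belong to weak $L^3$. Hence Leray solutions need not be physically reasonable.
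\end{abstract}

\section{Introduction}

We study the nonlinear problem
\begin{equation}\label{sys:NS}
\left\{\begin{aligned}
\omega(e_1\wedge u-e_1\wedge x\cdot\nabla u)+u\cdot\nabla u&=f+\Delta u-\nabla p&&\text{in }\Omega,\\
\Div u&=0&&\text{in }\Omega,\\
u&=\omega e_1\wedge x&&\text{on }\partial\Omega,\\
\lim_{|x|\to\infty}u(x)&=0
\end{aligned}\right.
\end{equation}
in the exterior $\Omega=\R^3\setminus\calb$ of a rigid body $\calb$. Here $\omega\geq0$ is the angular velocity of $\calb$ about the $x_1$-axis, $f$ is a given force, and $u$ and $p$ are the velocity and the pressure in a frame that turns with the body. The viscosity equals one, so that $\omega$ plays the role of the Reynolds number. We impose no restriction on the size of $\omega$ or $f$.

System \eqref{sys:NS} is the steady case of the time-periodic problem whose linearization was solved by Eiter \cite{Eiter}, with estimates that are uniform for bounded $\omega$. For small data, linear estimates determine the nonlinear flow. Galdi \cite{Galdi03} obtained solutions with $|u(x)|\leq C|x|^{-1}$, which are called \emph{physically reasonable} after Finn \cite{Finn}, for small forces $f=\Div F$ of critical decay $F=O(|x|^{-2})$. Farwig and Hishida \cite{FH07} treated small $F\in L^{3/2,\infty}$ and found $u\in L^{3,\infty}$, as Kozono and Yamazaki \cite{KY} had done for $\omega=0$. For localized small data the leading term is a Landau solution \cite{KS,FH11,FGK}. We refer to \cite{Galdi20} for time-periodic flow and to \cite{Watanabe} for recent sharp decay rates, again for small data.

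For large data, the method of Leray \cite{Leray} still yields a solution with finite Dirichlet integral that obeys the energy inequality; see \cite[Chapter XI]{GaldiBook}. If the body also translates along its axis, Galdi and Kyed \cite{GK} proved that such solutions have the expected decay. Without translation very little is known about them. We address two basic questions.

The first concerns the torque $M$ that keeps the body spinning when $f=0$. For the unit ball, the linearized problem gives Stokes' law $M=8\pi\omega$, whereas the boundary-layer theory of Howarth \cite{Howarth} predicts that $M$ is of order $\omega^{3/2}$ as $\omega\to\infty$. Rigorous estimates of the dissipation at high Reynolds number are usually upper bounds \cite{DC,Seis}. From below, the minimum principle of Helmholtz gives $M\geq c\omega$, and we are not aware of an earlier improvement of this order for any body. An improvement has to use the geometry, since the flow around an infinite circular cylinder obeys the linear law for all $\omega$. We prove
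\[
M\geq c\,\omega^{8/7}
\]
for axisymmetric flow around a body of revolution. No boundary-layer ansatz, no bound on the velocity and no information about the streamlines is assumed.

The second question is whether Leray's solutions are physically reasonable. We show that the answer is negative in the class of forces of the small-data theory, for every $\omega$ including $\omega=0$. The closest earlier result that we know is due to Shi \cite{Shi}, who found large homogeneous forces for which no regular axisymmetric self-similar solution exists.

The lower bound rests on the following mechanism. The angular momentum $\Gamma$ about the axis solves a planar convection--diffusion equation and therefore has a conjugate function $\sigma$. This is an analogue of the function that Amick \cite{Amick} attached to the vorticity of a plane flow, and it is related to the heat function of Kimura and Bejan \cite{KB}. Since $\sigma$ is monotone on the level lines of $\Gamma$, and since these end on the body, $\sigma$ is small unless the dissipation is large. Consequently, $\Gamma$ can only vary where the stream function is small, which is a quantitative relative of Batchelor's theorem on closed streamlines \cite{Batchelor}. In that region the inertia of the meridional flow is too weak to balance an axial variation of the centrifugal force. The body thus drags along a long column of rotating fluid, which again makes the dissipation large. Level lines in the meridional plane were also the main tool of Korobkov, Pileckas and Russo \cite{KPR} in their study of inviscid limits.

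The slowly decaying solution consists of two opposite round jets with the profile of Schlichting \cite{Schlichting}. Schneider \cite{Schneider} discovered by formal matching that a laminar jet issuing from a wall slowly loses momentum to the fluid it entrains. We reverse this effect. A force of critical size creates a co-flow from which the jets gain momentum at a constant rate per dyadic scale, and the size of this force stays fixed while the jets become arbitrarily strong.

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:results} contains the results and their limitations. The conjugate function is studied in Section \ref{sec:conjugate} and applied to the torque in Section \ref{sec:torque}. The jets are constructed in Section \ref{sec:jets}.

\section{Notation}\label{sec:notation}

The letters $c$ and $C$ stand for positive constants. Throughout, $\calb$ is compact and $\Omega=\R^3\setminus\calb$ is a domain with $C^\infty$-boundary and outer unit normal $n$. We set $d(x)\coloneqq\dist(x,\calb)$, write $B_R$ for the ball of radius $R$ about the origin, and denote the norm of $L^q(U)$ by $\norm{\cdot}_{q;U}$. The space $L^{3,\infty}$ consists of the functions $u$ with $\sup_{\lambda>0}\lambda^3|\{|u|>\lambda\}|<\infty$.

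By a \emph{solution} to \eqref{sys:NS} we mean a classical solution, smooth in $\overline\Omega$, with $u\in L^6(\Omega)$ and $\nabla u\in L^2(\Omega)$. We always extend $u$ to $\calb$ by $\omega e_1\wedge x$. With the symmetric gradient $\mathbb{D}u$, the dissipation and the torque are
\[
\mathcal{E}(u)\coloneqq2\norm{\mathbb{D}u}_{2;\Omega}^2=\norm{\nabla u}_{2;\R^3}^2,
\qquad
M\coloneqq\int_{\partial\Omega}(e_1\wedge x)\cdot(2\mathbb{D}u-pI)n\dd S.
\]
A \emph{Leray solution} is a solution that satisfies the energy inequality
\begin{equation}\label{eq:energy}
\mathcal{E}(u)\leq\omega M+\int_\Omega f\cdot u\dd x.
\end{equation}

We use cylindrical coordinates $(z,r,\theta)$ with $z=x_1$ and $r=(x_2^2+x_3^2)^{1/2}$. A field $v=v^ze_1+v^re_r+v^\theta e_\theta$ is \emph{axisymmetric} if its three components do not depend on $\theta$. In this case $e_1\wedge v-e_1\wedge x\cdot\nabla v=0$ and
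\begin{equation}\label{eq:gradient}
|\nabla v|^2=|\nabla v^z|^2+|\nabla v^r|^2+|\nabla v^\theta|^2+r^{-2}\big(|v^r|^2+|v^\theta|^2\big).
\end{equation}
Its meridional part is $v^m\coloneqq v^ze_1+v^re_r$.

We call $\calb$ a \emph{body of revolution} if it is invariant under rotations about the $x_1$-axis and $\partial\calb$ is diffeomorphic to a sphere. Its meridian is then an arc joining two points of the axis, so that the section $\Pi\subset\{(z,r):r>0\}$ of $\Omega$ is simply connected. Axisymmetric functions on $\Omega$ are identified with functions on $\Pi$. Integrals over subsets of $\Pi$ are taken with respect to $\mathrm{d}z\,\mathrm{d}r$. Subscripts $z$, $r$, $s$ denote derivatives, and
\[
\{a,b\}\coloneqq a_rb_z-a_zb_r,\qquad \Delta_*\coloneqq\partial_z^2+\partial_r^2-r^{-1}\partial_r.
\]

\section{Main Results}\label{sec:results}

We start with the flow that is driven by the rotation alone.

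\begin{thm}\label{thm:torque}
Let $\calb$ be a body of revolution, $\omega>0$ and $f=0$. Every axisymmetric solution to \eqref{sys:NS} with
\begin{equation}\label{eq:swirl}
\lim_{|x|\to\infty}ru^\theta(x)=0
\end{equation}
satisfies
\begin{equation}\label{est:dissipation}
\mathcal{E}(u)\geq c\,\omega^{15/7}
\end{equation}
for a constant $c=c(\calb)>0$. If it is a Leray solution, then $M\geq c\,\omega^{8/7}$.
\end{thm}

Condition \eqref{eq:swirl} holds automatically for the solutions that Leray's method provides.

\begin{prop}\label{prop:existence}
Let $\calb$ be a body of revolution, $\omega>0$ and $f=0$. Then \eqref{sys:NS} has an axisymmetric Leray solution that satisfies \eqref{eq:swirl}. More precisely, every sequence of axisymmetric solutions in $\Omega\cap B_k$ that vanish on $\partial B_k$, $k\to\infty$, has a subsequence that converges locally to such a solution.
\end{prop}

Our second theorem concerns the behavior at infinity. Here the body needs no symmetry.

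\begin{thm}\label{thm:jets}
Let $\Omega\subset\R^3$ be an exterior domain with smooth boundary, and let $\omega\geq0$. There is a tensor field $F\in C^\infty(\R^3)$ with
\begin{equation}\label{est:force}
(1+|x|)^2|F|+(1+|x|)^3|\Div F|+(1+|x|)^4|\Div\Div F|\leq C
\end{equation}
such that \eqref{sys:NS} with $f=\Div F$ has a Leray solution with equality in \eqref{eq:energy} and
\begin{equation}\label{eq:slow}
u(ze_1)=\frac{8\log z}{z}\,e_1\quad\text{for all large }z,
\qquad u\notin L^{3,\infty}(\Omega).
\end{equation}
\end{thm}

\begin{rem}
Neither theorem settles its question completely. The exponent $8/7$ is smaller than the predicted value $3/2$, and Theorem \ref{thm:torque} does not cover unsteady or non-axisymmetric flow. The force in Theorem \ref{thm:jets} does not have compact support, and for compactly supported forces the decay of large Leray solutions remains open. We also do not exclude that the same force admits a second solution that decays like $|x|^{-1}$.
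\end{rem}

\section{The angular momentum and its conjugate function}\label{sec:conjugate}

In this section and the next, $\calb$ is a body of revolution, $f=0$, and $u$ is an axisymmetric solution. We rescale by
\[
\nu\coloneqq\omega^{-1},\qquad v\coloneqq\nu u,\qquad D\coloneqq\norm{\nabla v}_{2;\R^3}^2=\nu^2\mathcal{E}(u).
\]
Then $v$ solves the steady Navier--Stokes equations with viscosity $\nu$ and equals $e_1\wedge x$ on $\calb$. In particular, $D\geq2|\calb|$. Let $\psi$ be the stream function with $rv^z=\psi_r$ and $rv^r=-\psi_z$ that vanishes on the connected set $\partial\Pi$. The functions
\[
\Gamma\coloneqq rv^\theta,\qquad W\coloneqq r^{-1}(\partial_zv^r-\partial_rv^z)
\]
satisfy the well-known equations
\begin{align}
\{\psi,\Gamma\}&=\nu r\Delta_*\Gamma,\label{eq:Gamma}\\
\{\psi,W\}&=\nu(rW_{zz}+rW_{rr}+3W_r)+r^{-3}\partial_z(\Gamma^2)\label{eq:W}
\end{align}
in $\Pi$. From \eqref{eq:gradient} we obtain
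\begin{equation}\label{est:pointwise}
|\Gamma|+|\psi_z|\leq2r^2|\nabla v|,\qquad|\nabla\Gamma|\leq2r|\nabla v|,\qquad r|W|\leq2|\nabla v|.
\end{equation}

Assume \eqref{eq:swirl}. Since $\Gamma=r^2$ on $\partial\Pi$, the maximum principle for \eqref{eq:Gamma} gives
\begin{equation}\label{est:Gamma}
0<\Gamma\leq\max_{\calb}r^2\quad\text{in }\Pi.
\end{equation}
Moreover, \eqref{eq:Gamma} is precisely the compatibility condition for the system
\begin{equation}\label{eq:sigma}
\sigma_z=(\psi-2\nu z)\Gamma_z-\nu r\Gamma_r,\qquad
\sigma_r=(\psi-2\nu z)\Gamma_r+\nu r\Gamma_z.
\end{equation}
As $\Pi$ is simply connected, \eqref{eq:sigma} defines a smooth function $\sigma$ up to an additive constant. The next lemma bounds it in almost all of $\Pi$ by means of the flow in a thin layer around the body.

\begin{lem}\label{lem:sigma}
There are constants $\nu_0,C>0$, depending only on $\calb$, with the following property. If \eqref{eq:swirl} holds, $\nu\leq\nu_0$ and $L\geq\max\{D,1\}$, then $\sigma$ can be normalized such that
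\begin{equation}\label{est:sigma}
|\sigma|\leq C(\nu L)^{2/3}\quad\text{in }\Pi\cap\{d>\nu^{2/3}\}.
\end{equation}
\end{lem}

\begin{proof}
Choose $\nu_0$ so small that normal coordinates exist in the layer $0\leq d\leq\nu_0^{2/3}$ around $\partial\Omega$. Let $\delta\coloneqq\nu^{2/3}L^{-1/3}$ and $U\coloneqq\{x\in\Omega:d(x)<\delta\}$. Both $\psi$ and $v-e_1\wedge x$ vanish on $\partial\Omega$, and $|\nabla\psi|=r|v^m|\leq r|v-e_1\wedge x|$. Two applications of Poincar\'e's inequality along the normals yield
\[
\norm{\psi}_{2;U}\leq C\delta^2\norm{\nabla(v-e_1\wedge x)}_{2;U}\leq C\delta^2L^{1/2}.
\]
For $0<t<\delta$ the set $\gamma_t\coloneqq\Pi\cap\{d=t\}$ is a connected arc. By \eqref{eq:sigma}, \eqref{est:pointwise} and the coarea formula,
\[
\frac1\delta\int_0^\delta\!\int_{\gamma_t}|\nabla\sigma|\dd\mathcal{H}^1\dd t
\leq\frac C\delta\int_U(|\psi|+\nu)|\nabla v|\dd x
\leq C\big(\delta L+\nu\delta^{-1/2}L^{1/2}\big)\leq C(\nu L)^{2/3}.
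\]
Hence there are $t\in(0,\delta)$ and a normalization of $\sigma$ such that $|\sigma|\leq C(\nu L)^{2/3}$ on $\gamma_t$.

Now consider a point $x_0\in\Pi$ with $d(x_0)>t$ such that $\Gamma(x_0)$ is a regular value of $\Gamma$ in $\Pi$. Let $\gamma$ be the component of the level set through $x_0$. It is not a closed curve. Indeed, its interior would lie in $\Pi$, and $\Gamma$ would be constant there by the maximum principle, although $\nabla\Gamma\neq0$ on $\gamma$. Therefore $\gamma$ leaves every compact subset of $\Pi$ in both directions. Since $\Gamma(x_0)>0$, while $\Gamma$ vanishes on the axis and at infinity, both ends approach the body. In particular, $\gamma$ meets $\gamma_t$ on either side of $x_0$. By \eqref{eq:sigma}, the derivative of $\sigma$ in the direction of the unit tangent $(-\Gamma_r,\Gamma_z)/|\nabla\Gamma|$ of $\gamma$ equals $\nu r|\nabla\Gamma|>0$. Thus $\sigma(x_0)$ lies between two values of $\sigma$ on $\gamma_t$, and the bound holds at $x_0$.

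Solutions of the unforced steady Navier--Stokes equations are real analytic, so $\Gamma$ is not constant on any disc. By Sard's theorem, the admissible points $x_0$ are therefore dense in $\Pi\cap\{d>t\}$, and \eqref{est:sigma} follows by continuity.
\end{proof}

Before applying the lemma, we verify its hypothesis for Leray's construction.

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Hopf's extension of the boundary data can be taken of the form $-\frac\omega2\operatorname{curl}(\vartheta(d)r^2e_1)$ with a cut-off function $\vartheta$, which is axisymmetric. The classical argument \cite[Chapters IX and X]{GaldiBook} thus provides axisymmetric solutions $u_k$ in $\Omega\cap B_k$, and bounds the Dirichlet integrals of all such solutions independently of $k$. By local regularity, a subsequence converges smoothly on bounded subsets of $\overline\Omega$ to a field $u\in L^6(\Omega)$ with $\nabla u\in L^2(\Omega)$ that solves the steady Navier--Stokes equations. Such a field tends to zero uniformly at infinity \cite[Theorem X.5.1]{GaldiBook}. The torques converge, so the energy equalities for $u_k$ yield \eqref{eq:energy}.

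The function $\Gamma_k\coloneqq ru_k^\theta$ satisfies $u_k\cdot\nabla\Gamma_k=\Delta\Gamma_k-2r^{-1}\partial_r\Gamma_k$. We multiply by $\Gamma_k$ and use $2r^{-1}\Gamma_k\partial_r\Gamma_k=\Div(r^{-1}\Gamma_k^2e_r)$ to obtain
\[
\int_{\Omega\cap B_k}|\nabla\Gamma_k|^2\dd x=\int_{\partial\Omega}\big(\Gamma_k\partial_n\Gamma_k-r^{-1}\Gamma_k^2\,e_r\cdot n\big)\dd S.
\]
The right-hand side is bounded along the subsequence. Sobolev's inequality and Fatou's lemma give $ru^\theta\in L^6(\Omega)$. For $r\geq1$ the equation for $ru^\theta$ has bounded coefficients. The local maximum estimate therefore yields $|ru^\theta(x)|\leq C\norm{ru^\theta}_{6;x+B_1}\to0$ as $|x|\to\infty$ with $r\geq2$. For $r\leq2$ we have $|ru^\theta|\leq2|u|\to0$.
\end{proof}

\section{The lower bound for the torque}\label{sec:torque}

We now assume \eqref{eq:swirl} and show that $\Gamma^2$ is almost independent of $z$ in a long column above the body. All constants in this section depend only on $\calb$.

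By Sard's theorem, applied to the function $r$ on the meridian of $\calb$, there is an interval $[r_1,r_2]\subset(0,\infty)$ over which the meridian is a nonempty finite union of disjoint smooth graphs. Let $z=h(r)$ be the uppermost one, and set
\[
y\coloneqq z-h(r),\qquad\Sigma\coloneqq\{(z,r):r_1<r<r_2,\ y>0\}\subset\Pi.
\]
For a disc $Q$ we write $2Q$ for the concentric disc of twice the radius. In the next two lemmas, $Q$ has radius $\ell\leq1$, satisfies $2Q\subset\Sigma$, and $K\geq1$ is a number with
\begin{equation}\label{eq:K}
\int_{2Q}\big(|\nabla v|^2+\ell^{-2}|v^m|^2\big)\leq K^2.
\end{equation}
We first estimate the meridional velocity on the set where $\psi$ is small.

\begin{lem}\label{lem:sublevel}
Let $\eps>0$ and $w\coloneqq\eps^2/(\eps^2+\psi^2)$. Then
\begin{equation}\label{est:sublevel}
\int_Qw|\nabla\psi|^2\leq C\eps\ell K,\qquad\int_Qw|\nabla\psi|^4\leq C\eps\ell K^3.
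\end{equation}
\end{lem}

\begin{proof}
From \eqref{eq:K} and the planar Sobolev inequality we obtain
\begin{equation}\label{est:psi}
\norm{\nabla^2\psi}_{2;2Q}\leq CK,\qquad\norm{\nabla\psi}_{q;2Q}\leq C\ell^{2/q}K\quad(1\leq q\leq4).
\end{equation}
Let $\varphi\in C_0^\infty(2Q)$ satisfy $0\leq\varphi\leq1$, $\varphi=1$ on $Q$ and $|\nabla\varphi|\leq C/\ell$. Since $w\nabla\psi=\eps\nabla\arctan(\psi/\eps)$, integration by parts gives, for $q=2$ and $q=4$,
\[
\int\varphi w|\nabla\psi|^q
\leq\frac{\pi\eps}2\int\big|\Div(\varphi|\nabla\psi|^{q-2}\nabla\psi)\big|
\leq C\eps\int_{2Q}\big(|\nabla\psi|^{q-2}|\nabla^2\psi|+\ell^{-1}|\nabla\psi|^{q-1}\big).
\]
By \eqref{est:psi} and H\"older's inequality, this is at most $C\eps\ell K^{q-1}$.
\end{proof}

The following local estimate is the core of the proof. Where $\psi$ is small we use the vorticity equation, and elsewhere we use the conjugate function.

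\begin{lem}\label{lem:local}
Let $\nu\leq\nu_0$, $L\geq\max\{D,1\}$ and $\eta\coloneqq(\nu L)^{1/3}\leq1$. Assume in addition that $\ell>\nu^{2/3}$ and that $y\leq4L$ on $Q$. Let $\zeta\in C_0^\infty(Q)$ satisfy $|\nabla^k\zeta|\leq\ell^{-k}$ for $k=0,1,2$. Then
\begin{equation}\label{est:local}
\Big|\int_Q\zeta\,\partial_z(\Gamma^2)\Big|\leq C\eta^{1/2}K^2\Big(1+\frac{\eta K^{1/2}}{L\ell}\Big).
\end{equation}
If $|\psi|>1$ on $Q$, this remains true when \eqref{eq:K} is replaced by $\norm{\nabla v}_{2;Q}\leq K$.
\end{lem}

\begin{proof}
Let $\eps\coloneqq\eta\ell$. Fix $\chi\in C_0^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$, and write the integral as $I_1+I_2$ with
\[
I_1\coloneqq\int\zeta\,\chi(\psi/\eps)\,\partial_z(\Gamma^2),\qquad
I_2\coloneqq\int\zeta\,\big(1-\chi(\psi/\eps)\big)\,\partial_z(\Gamma^2).
\]

To estimate $I_1$, we test \eqref{eq:W} with $\phi\coloneqq r^3\zeta\chi(\psi/\eps)$. Since $\{\psi,\chi(\psi/\eps)\}=0$, this gives
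\[
I_1=-\int W\chi(\psi/\eps)\{\psi,r^3\zeta\}-\nu\int rW\Delta_*\phi.
\]
We have $\norm{W}_{2;Q}\leq CK$ by \eqref{est:pointwise}, and $w\geq1/5$ where $|\psi|\leq2\eps$. By \eqref{est:sublevel}, the first term is thus bounded by
\[
C\ell^{-1}K(\eps\ell K)^{1/2}=C\eta^{1/2}K^{3/2}.
\]
For the second term we use
\[
|\Delta_*\phi|\leq C\big(\ell^{-2}+\eps^{-1}\ell^{-1}|\nabla\psi|+\eps^{-1}|\nabla^2\psi|+\eps^{-2}w^{1/2}|\nabla\psi|^2\big).
\]
Together with \eqref{est:psi} and \eqref{est:sublevel}, this shows
\[
\norm{\Delta_*\phi}_{2;Q}\leq C\ell^{-1}\big(1+K/\eta+(K/\eta)^{3/2}\big)\leq C\ell^{-1}(K/\eta)^{3/2}.
\]
Because $\nu=\eta^3/L$, we arrive at
\begin{equation}\label{est:I1}
|I_1|\leq C\eta^{1/2}K^{3/2}+C\eta^{3/2}K^{5/2}(L\ell)^{-1}.
\end{equation}

To estimate $I_2$, let $m(\tau)\coloneqq(1-\chi(\tau/\eps))/\tau$. This function is smooth, $|m|\leq\eps^{-1}$ and $|m'(\psi)|\leq C\eps^{-2}w$. By \eqref{eq:sigma} we have $\psi\Gamma_z=\sigma_z+\nu(2z\Gamma_z+r\Gamma_r)$, so that
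\begin{equation}\label{eq:I2}
I_2=-2\int\sigma\,\partial_z\big(\zeta\Gamma m(\psi)\big)+2\nu\int\zeta\Gamma m(\psi)(2z\Gamma_z+r\Gamma_r).
\end{equation}
Since $2Q\subset\Pi$, we have $d\geq\ell>\nu^{2/3}$ on $Q$, and Lemma \ref{lem:sigma} gives $|\sigma|\leq C\eta^2$ there. Moreover, $\nu(|z|+r)\leq C\eta^3$ on $Q$ and $\norm{\nabla\Gamma}_{1;Q}\leq C\ell K$. From \eqref{est:sublevel} and $w\leq1$ we obtain
\[
\int_Q|m'(\psi)||\psi_z|\leq C\eps^{-2}\ell(\eps\ell K)^{1/2}=C\eta^{-3/2}K^{1/2}.
\]
With \eqref{est:Gamma} we conclude
\[
|I_2|\leq C\eta^2\big(\eta^{-1}+\eta^{-1}K+\eta^{-3/2}K^{1/2}\big)+C\eta^2K\leq C\eta^{1/2}K.
\]
This and \eqref{est:I1} prove \eqref{est:local}.

Finally, let $|\psi|>1$ on $Q$. Then \eqref{eq:I2} with $m(\psi)=1/\psi$ represents the whole integral. Now $|m(\psi)|\leq1$, $|m'(\psi)|\leq1$ and $|\psi_z|\leq C|\nabla v|$ by \eqref{est:pointwise}. Hence the integral is bounded by $C\eta^2(1+\norm{\nabla v}_{2;Q})$.
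\end{proof}

It remains to add up \eqref{est:local} over a column that starts at distance $1/L$ from the body and has length $L$.

\begin{proof}[Proof of Theorem \ref{thm:torque}]
Fix nonnegative functions $a\in C_0^\infty(r_1,r_2)$ and $\beta\in C_0^\infty(1,2)$ with integral one. For $L\geq2$ define
\[
b(y)\coloneqq\int_0^y\big(L\beta(L\tau)-L^{-1}\beta(\tau/L)\big)\dd\tau,\qquad\zeta\coloneqq a(r)b(y).
\]
Then $\zeta\in C_0^\infty(\Sigma)$ is supported in $\{1/L\leq y\leq2L\}$, it satisfies $|\nabla^k\zeta|\leq C\min\{y,1\}^{-k}$ for $k\leq2$, and
\[
-\int_\Sigma\zeta\,\partial_z(\Gamma^2)=\int_\Sigma a(r)L\beta(Ly)\Gamma^2-\int_\Sigma a(r)L^{-1}\beta(y/L)\Gamma^2.
\]
Since $\Gamma=r^2$ for $y=0$, estimate \eqref{est:Gamma} implies $|\Gamma^2-r^4|\leq C\int_0^{2/L}|\Gamma_z|\dd y$ for $y\leq2/L$. The first integral on the right is therefore at least $r_1^4-C(D/L)^{1/2}$. The second is at most $CD/L$ by \eqref{est:pointwise}. We now set $L\coloneqq ND$, where $N=N(\calb)\geq1$ is so large that $L\geq2$ and
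\begin{equation}\label{est:below}
\Big|\int_\Sigma\zeta\,\partial_z(\Gamma^2)\Big|\geq\frac{r_1^4}2.
\end{equation}
We claim that $\nu L^7\geq c$. To prove this, we may assume that $\nu L^7$ is smaller than any given constant depending on $\calb$.

Let $\ell(x)\coloneqq c_1\min\{y,1\}$ with a small constant $c_1>0$. This function has a small Lipschitz constant. By Vitali's lemma there are finitely many discs $Q_j$, with centers $x_j\in\supp\zeta$ and radii $\ell_j=\ell(x_j)$, such that the discs $\frac12Q_j$ cover $\supp\zeta$ and the discs $\frac1{10}Q_j$ are disjoint. The discs $2Q_j$ have bounded overlap and lie in $\Sigma\cap\{y(x_j)/2<y<2y(x_j)\}$. Their number is at most
\[
C\int_{1/(2L)}^{4L}\min\{y,1\}^{-2}\dd y\leq CL.
\]
A partition of unity gives $\zeta=\sum_j\zeta_j$ with $\zeta_j\in C_0^\infty(Q_j)$ and $|\nabla^k\zeta_j|\leq C\ell_j^{-k}$ for $k\leq2$. Since $\ell_j\geq c_1/L$ and $\nu L^7$ is small, we have $\nu\leq\nu_0$, $\eta\leq1$ and $\ell_j>\nu^{2/3}$.

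Next we choose numbers $K_j\geq1$ that are admissible in Lemma \ref{lem:local} and satisfy
\begin{equation}\label{est:sumK}
\sum_jK_j^2\leq CL.
\end{equation}
Let $z_j$ be the axial coordinate of $x_j$. Fix $y_0=y_0(\calb)\geq1$ such that the solid cylinder $Z_j\coloneqq\{x\in\R^3:|z-z_j|<1,\ r<r_2\}$ lies in $\Omega$ whenever $y(x_j)>y_0$.

If $y(x_j)\leq y_0$, we let $K_j^2$ be one plus the left-hand side of \eqref{eq:K}. Here $\ell_j\geq cy$ on $2Q_j$. Since $v^m=0$ for $y=0$, Hardy's inequality gives $\int_\Sigma y^{-2}|v^m|^2\leq CD$. These discs thus contribute at most $CL$ to \eqref{est:sumK}.

If $y(x_j)>y_0$, then $\ell_j=c_1$, and we take $K_j\coloneqq C(1+\norm{\nabla v}_{2;Z_j})$. The cylinders have bounded overlap, so these discs also contribute at most $CL$. If $|\psi|>1$ on $Q_j$, this choice is admissible by the last statement of Lemma \ref{lem:local}. Otherwise we have to check \eqref{eq:K}. By symmetry, the mean value of $v$ over $Z_j$ is $\mu e_1$ for some $\mu\in\R$, and $\norm{v-\mu e_1}_{2;Z_j}\leq C\norm{\nabla v}_{2;Z_j}$. Consequently, the function
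\[
\psi-\frac{\mu r^2}2=\int_0^r\big(v^z(z,\rho)-\mu\big)\rho\dd\rho
\]
is bounded by $C\norm{\nabla v}_{2;Z_j}$ in $W^{2,2}(Q_j)$, and hence in $L^\infty(Q_j)$. As $|\psi|\leq1$ at some point of $Q_j$, we infer $|\mu|\leq C(1+\norm{\nabla v}_{2;Z_j})$. This yields \eqref{eq:K} and completes the proof of \eqref{est:sumK}.

We have $L\ell_j\geq c_1$ and, by \eqref{est:sumK}, $\eta K_j^{1/2}\leq C\nu^{1/3}L^{7/12}\leq C$. Thus the last factor in \eqref{est:local} is bounded, and \eqref{est:below} leads to
\[
\frac{r_1^4}2\leq C\eta^{1/2}\sum_jK_j^2\leq C(\nu L)^{1/6}L=C(\nu L^7)^{1/6}.
\]
This proves the claim. Hence $D\geq c\nu^{-1/7}$, which is \eqref{est:dissipation}. The bound for $M$ follows from \eqref{eq:energy}.
\end{proof}

\section{The problem with a critical force}\label{sec:jets}

For the proof of Theorem \ref{thm:jets} we first construct one jet in the cone $r\leq z$, $z\geq\mathrm{e}$. We use the variables and the operator
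\[
t\coloneqq\log z\geq1,\qquad s\coloneqq r^2/z^2\in[0,1],\qquad\Lambda\coloneqq z\partial_z=\partial_t-2s\partial_s.
\]
Consider the flow without swirl that has the stream function $zG(t,s)$ and the pressure $p=z^{-2}P(t,s)$. With $H\coloneqq G+\Lambda G$, its velocity is
\begin{equation}\label{eq:ansatz}
u^z=\frac{2G_s}z,\qquad u^r=-\frac Hr=-\frac{r}{z^2}\,\frac Hs.
\end{equation}
Using $r\partial_r=2s\partial_s$, we find that $f\coloneqq u\cdot\nabla u-\Delta u+\nabla p$ has the components
\begin{align}
rz^2f^r&=2s\,\partial_s\Big(P+\frac{H^2}{2s}+2H_s\Big)-B,\qquad B\coloneqq2G_s\Lambda H-(\Lambda-1)\Lambda H,\label{eq:fr}\\
z^3f^z&=E\coloneqq-4HG_{ss}+4G_s(\Lambda-1)G_s-8(sG_{ss})_s+(\Lambda-2)\big(P-2(\Lambda-1)G_s\big).\label{eq:fz}
\end{align}

The core of the jet will be the region $s\lesssim1/t$, so we introduce $\xi\coloneqq ts$. For $m\in\mathbb{Z}$ let $S^m$ be the space of all $a\in C^\infty([0,\infty))$ with $|a^{(j)}(\xi)|\leq C_j(1+\xi)^{m-j}$ for all $j\geq0$. Let $\cala$ be the algebra of finite sums
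\[
A(t,s)=\sum_{k\in\mathbb{Z}}t^kA_k(ts),\qquad A_k\in S^{-k}.
\]
The coefficients $A_k$ are unique, and the largest $k$ with $A_k\neq0$ is called the degree of $A$. The formulas
\begin{equation}\label{eq:rules}
\partial_s(t^ka)=t^{k+1}a',\qquad\partial_t(t^ka)=t^{k-1}(ka+\xi a'),\qquad s\partial_s(t^ka)=t^k\xi a'
\end{equation}
show that $\cala$ is closed under differentiation. The operators $\partial_t$ and $\Lambda$ do not raise the degree, and $\partial_s$ raises it by at most one. If $A$ vanishes for $s=0$, then so does $\Lambda A$, and $A/s$ is an element of $\cala$ whose degree is larger by one. Finally, $|t^kA_k(ts)|\leq C(t^{-1}+s)^{-k}$. For $t\geq1$ this has two consequences:
\begin{enumerate}
\item[(a)] If $A$ has degree at most $k\geq0$, then $|A|\leq Ct^k$ for $0\leq s\leq1$.
\item[(b)] Every $A\in\cala$ is bounded, together with each of its derivatives, for $1/4\leq s\leq1$.
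\end{enumerate}

\begin{lem}\label{lem:profile}
Let $g_0(\xi)\coloneqq4\xi/(1+\xi)$. There are $g_1\in S^1$ with $g_1(0)=g_1'(0)=0$ and $P\in\cala$ of degree at most one such that, for
\[
G\coloneqq g_0(ts)+t^{-1}g_1(ts),
\]
we have $f^r=0$, and $E\in\cala$ has degree at most zero.
\end{lem}

\begin{proof}
For the moment let $g_1\in S^1$ with $g_1(0)=0$ be arbitrary. By \eqref{eq:rules} we have $G_s=tg_0'+g_1'$, and $H$ has degree zero with
\[
H_0=g_0-2\xi g_0',\qquad H_{-1}=g_1-2\xi g_1'+\xi g_0'.
\]
Both $H$ and $B$ vanish for $s=0$, and $B$ has degree at most one. Since $g_0-4\in S^{-1}$, we have $g_0'\in S^{-2}$ and $(\Lambda H)_0=-2\xi H_0'\in S^{-1}$. Therefore
\[
B_0=2g_0'(\Lambda H)_{-1}+2g_1'(\Lambda H)_0+(2\xi\partial_\xi+1)(\Lambda H)_0\in S^{-1}.
\]
We can thus define
\[
\pi_k(\xi)\coloneqq-\int_\xi^\infty\frac{B_k(\tau)}{2\tau}\dd\tau\quad(k=0,1),\qquad
\pi_k(\xi)\coloneqq\int_0^\xi\frac{B_k(\tau)}{2\tau}\dd\tau\quad(k<0),
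\]
and obtain $\pi_k\in S^{-k}$ with $2\xi\pi_k'=B_k$. By \eqref{eq:fr}, the choice
\[
P\coloneqq\sum_kt^k\pi_k(ts)-\frac{H^2}{2s}-2H_s\in\cala
\]
gives $f^r=0$. Its degree is at most one. Since $B_1=-4\xi g_0'H_0'$, the coefficient
\[
P_1=\pi_1-\frac{H_0^2}{2\xi}-2H_0'\in S^{-1}
\]
does not depend on $g_1$.

Now $E$ belongs to $\cala$ and has degree at most two. We insert $G_{ss}=t^2g_0''+tg_1''$ and
\[
(\Lambda-1)G_s=-t(g_0'+2\xi g_0'')+(g_0'+\xi g_0''-g_1'-2\xi g_1'')+t^{-1}\xi g_1''
\]
into \eqref{eq:fz} and collect the powers of $t$. The result is
\begin{align*}
E_2&=-4\big(g_0g_0'+2\xi g_0''\big)',\\
E_1&=-4(g_0g_1)''-8(\xi g_1'')'+4(g_0')^2-2(\xi P_1)'-4\big(\xi g_0'+2\xi^2g_0''\big)'.
\end{align*}
Since $g_0g_0'=16\xi(1+\xi)^{-3}=-2\xi g_0''$, we have $E_2=0$. This is Schlichting's jet. The second identity reads $E_1=-4((g_0g_1)'+2\xi g_1''-R)'$, where
\[
R(\xi)\coloneqq\int_0^\xi g_0'(\tau)^2\dd\tau-\frac12\xi P_1-\xi g_0'-2\xi^2g_0''
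\]
is a fixed element of $S^0$ with $R(0)=0$. Its primitive $\widetilde R(\xi)\coloneqq\int_0^\xi R$ belongs to $S^1$ and vanishes to second order at zero. Hence the integrand in
\[
g_1(\xi)\coloneqq\frac{\xi}{(1+\xi)^2}\int_0^\xi\frac{(1+\tau)^2\widetilde R(\tau)}{2\tau^2}\dd\tau
\]
belongs to $S^1$, so that $g_1\in S^1$ and $g_1(0)=g_1'(0)=0$. This function solves
\[
2\xi g_1'+(g_0-2)g_1=\widetilde R.
\]
Differentiation gives $(g_0g_1)'+2\xi g_1''=R$, that is, $E_1=0$.
\end{proof}

We obtain the theorem by combining this jet with its mirror image, which cancels the net force.

\begin{proof}[Proof of Theorem \ref{thm:jets}]
Fix $R_0\geq\mathrm{e}$ with $\calb\subset B_{R_0/2}$. Let $\chi\in C^\infty(\R)$ satisfy $\chi=1$ on $(-\infty,1/4]$ and $\chi=0$ on $[1,\infty)$. With $G$ and $P$ from Lemma \ref{lem:profile}, we set for $z>0$
\[
\psi\coloneqq\chi(s)\chi(R_0^2/z^2)\,zG,\qquad p\coloneqq\chi(s)\chi(R_0^2/z^2)\,z^{-2}P.
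\]
We extend $\psi$ as an odd function and $p$ as an even function of $z$, and define
\[
u\coloneqq\frac{\psi_r}re_1-\frac{\psi_z}re_r+\omega\chi(|x|^2/R_0^2)\,e_1\wedge x,\qquad f\coloneqq u\cdot\nabla u-\Delta u+\nabla p.
\]
Since $\psi/r^2$ and $p$ are smooth functions of $(z,r^2)$, these fields are smooth in $\R^3$. The field $u$ is solenoidal and axisymmetric, and it equals $\omega e_1\wedge x$ on $\calb$. In particular, the rotation term in \eqref{sys:NS} vanishes. By \eqref{eq:ansatz} and (a),
\begin{equation}\label{est:decay}
|u|\leq C\frac{\log|x|}{|x|},\qquad|\nabla u|+|p|\leq C\frac{\log^2|x|}{|x|^2}\qquad(|x|\geq R_0).
\end{equation}
Thus $(u,p)$ is a solution to \eqref{sys:NS}.

Next we estimate the force for $z\geq2R_0$. Where $s\leq1/4$, we have $f=z^{-3}Ee_1$ and $\Div f=z^{-4}(\Lambda-3)E$. Both $E$ and $\Lambda E$ are bounded by Lemma \ref{lem:profile} and (a). Where $1/4\leq s\leq1$, property (b) gives $|\nabla^ku|\leq C_kz^{-1-k}$ and $|\nabla^kp|\leq C_kz^{-2-k}$ for all $k$. Where $s\geq1$, all fields vanish. Since $u(-x)=-u(x)$ and $p(-x)=p(x)$, the force is odd. Outside the two cones it has bounded support. Altogether,
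\[
|f|\leq C(1+|x|)^{-3},\qquad|\Div f|\leq C(1+|x|)^{-4}\quad\text{in }\R^3.
\]
The tensor field
\[
F(x)\coloneqq\frac1{4\pi}\int_{\R^3}f(x')\otimes\frac{x-x'}{|x-x'|^3}\dd x'
\]
is smooth and satisfies $\Div F=f$. For $|x|\geq1$, the region $|x'|\geq|x|/2$ contributes at most $C|x|^{-2}$. Since $f$ has mean zero over $B_{|x|/2}$, we may subtract $x/|x|^3$ from the kernel on this ball. Its contribution is then bounded by
\[
C|x|^{-3}\int_{B_{|x|/2}}|x'|(1+|x'|)^{-3}\dd x'\leq C|x|^{-2}.
\]
This proves \eqref{est:force}.

To obtain the energy equality, we multiply the equation by $u$ and integrate over $\Omega\cap B_R$. The convective flux through $\partial\Omega$ vanishes because $\Div(|u|^2u)=0$ in $\calb$. By \eqref{est:decay}, the terms on $\partial B_R$ are $O(R^{-1}\log^3R)$, and $f\cdot u$ is integrable. Letting $R\to\infty$, we obtain \eqref{eq:energy} with equality.

Finally, for $z\geq2R_0$ and $s\leq1/4$ we have $u^z=2(tg_0'(\xi)+g_1'(\xi))/z$. On the axis this equals $8t/z$. For $\xi\leq1$ it is at least $(2t-C)/z$, because $g_0'\geq1$ there. For large $R$ we therefore have $|u|>\lambda\coloneqq(\log R)/(2R)$ on the set $\{R<z<2R,\ r^2\leq z^2/\log z\}$, whose volume is at least $cR^3/\log R$. Hence
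\[
\lambda^3|\{x\in\Omega:|u(x)|>\lambda\}|\geq c\log^2R\to\infty\quad\text{as }R\to\infty.
\]
This shows \eqref{eq:slow}.
\end{proof}

\end{document}
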